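\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Io}{\mathcal{I}_0}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Absolute stability of Hopfield networks]{Absolute stability of Hopfield networks:\\ a solution of the Kaszkurewicz--Bhaya conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hopfield network is absolutely stable if it has a globally asymptotically stable equilibrium for all decay rates, sigmoidal activations and inputs. Kaszkurewicz and Bhaya conjectured in 1995 that this happens exactly when the connection matrix makes every possible Jacobian matrix Hurwitz. The conjecture was known for two neurons. We settle it in all dimensions. For three neurons it is true, and absolute stability reduces to explicit inequalities between principal minors. For four or more neurons it is false: for every sigmoid and every $N$, an open set of networks satisfies the conjectured condition and has $N$ attracting limit cycles.
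\end{abstract}

\maketitle

\section{Introduction}

In 1994, Forti, Manetti and Marini \cite{FMM} studied the connection matrices for which a Hopfield network \cite{Hopfield} converges to a single state, whatever its remaining data. The network is the differential system
\begin{equation}\label{net}
\dot x=-Dx+T\mathbf g(x)+v,\qquad x\in\R^n,
\end{equation}
where $T$ is a real matrix, $D$ is a positive diagonal matrix, $v\in\R^n$, and $\mathbf g(x)=(g_1(x_1),\dots,g_n(x_n))$. Each $g_i$ is a \emph{sigmoid}, that is, a bounded $C^1$ function on $\R$ with $g_i'>0$. The matrix $T$ is \emph{absolutely stable} if \eqref{net} has a globally asymptotically stable equilibrium for every choice of $D$, $\mathbf g$ and $v$. They proved that a symmetric matrix is absolutely stable if and only if it is negative semidefinite. A year later, Kaszkurewicz and Bhaya \cite{KB} proposed an answer for arbitrary matrices.

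\medskip
\begin{center}
\begin{minipage}{0.9\textwidth}
\textbf{The Kaszkurewicz--Bhaya Conjecture.}
Let $\Io$ be the class of real square matrices $T$ such that all eigenvalues of $(T-D_1)D_2$ have negative real part, for all positive diagonal matrices $D_1$ and $D_2$. Then $T$ is absolutely stable if and only if $T\in\Io$.
\end{minipage}
\end{center}
\medskip

The condition is easily seen to be necessary. Liang and Wang \cite{LW} proved that it is sufficient for $n=2$. In higher dimension, the main sufficient conditions come from diagonal Lyapunov matrices \cite{KB,FT}. They extend to the \emph{additively diagonally stable} matrices \cite{AT,LW2}: those for which, given a positive diagonal $D_1$, some positive diagonal $P$ makes the symmetric part of $P(T-D_1)$ negative definite. Normal matrices are treated in \cite{CZZ}. As far as we know, the conjecture has remained open for every $n\ge3$; see the discussion in \cite{HW}.

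\subsection{From the Markus--Yamabe problem to neural networks}

The Jacobian matrix of \eqref{net} is $(T-DG^{-1})G$, where $G=\operatorname{diag}(g_i'(x_i))$. So $T\in\Io$ means that every network with connection matrix $T$ is a \emph{Hurwitz} vector field: its Jacobian has only eigenvalues with negative real part, at every point. The conjecture is therefore the Markus--Yamabe problem \cite{MY} for this class of systems.

For general vector fields that problem has a negative answer from dimension three on \cite{CEGHM}. For systems with a single scalar nonlinearity it is Kalman's problem, whose answer is positive in dimension three and negative in dimension four \cite{Barabanov,BL}. Another positive result for structured third-order systems appears in \cite{ZZG}. None of these results decides the conjecture. A network has $n$ independent nonlinearities, and the definition of $\Io$ requires stability when all gains and decay rates range independently over $(0,\infty)$.

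Our starting point is a recent construction of Casta\~neda and Rebollo-Perdomo \cite{CR}, who found polynomial Hurwitz vector fields in $\R^3$ with a saddle periodic orbit and an attracting one. They perturb a rotation weakly and couple it to a damped variable. The rotation keeps the spectrum in the left half-plane, while the periodic orbits arise as zeros of a reduced equation for the amplitude. We carry this idea over to networks. Since a network has no rotational symmetry, we use the nonlinear rotation of an excitatory--inhibitory pair of neurons, and we obtain the reduced equation by averaging.

\subsection{Main results}

For a $3\times3$ matrix $B=(b_{ij})$, let $M_i$ be the minor obtained by deleting row $i$ and column $i$. When all principal minors are nonnegative, put
\[
\omega_0=\sqrt{\det B},\qquad \omega_i=\sqrt{b_{ii}M_i}\quad(i=1,2,3).
\]
We consider the condition
\begin{equation}\label{C}
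\text{all principal minors of $B$ are nonnegative, and }\ \omega_0\le\omega_1+\omega_2+\omega_3 .
\end{equation}
These numbers come from Cain's description of the $3\times3$ $D$-stable matrices \cite{Cain}; see also \cite{Kraaijevanger} for diagonal stability.

\begin{theorem}\label{three}
For a real $3\times3$ matrix $T$ the following are equivalent:
\begin{itemize}
\item[(a)] $T$ is absolutely stable;
\item[(b)] $T\in\Io$;
\item[(c)] $B=-T$ satisfies \eqref{C}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{four}
Let $n\ge4$, let $N\ge1$, and let $g$ be any sigmoid. There is a nonempty open set of pairs $(T,v)\in\R^{n\times n}\times\R^n$ for which $T\in\Io$ and the network
\[
\dot x_i=-x_i+\sum_{j=1}^n T_{ij}\,g(x_j)+v_i,\qquad i=1,\dots,n,
\]
has a unique equilibrium, which is locally asymptotically stable, and at least $2N$ hyperbolic periodic orbits, $N$ of them attracting and $N$ of saddle type.
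\end{theorem}

Thus the conjecture holds if and only if $n\le3$.

The mechanism behind Theorem~\ref{four} is a phase shift. In a small oscillation of the pair, the two outputs are a quarter of a period apart, and the linear test sees only this relation. In a large oscillation with a suitable bias, the outputs are short pulses that are almost in phase. A second pair of neurons, tuned to one of their harmonics, then feeds energy into the first pair.

For Theorem~\ref{three} we must show that a single additional neuron can never do this. The tool is a new quadratic inequality between the inputs and outputs of any two neurons (Lemma~\ref{pair}). It holds for all activations and all decay rates. Together with a rank reduction, it turns the theorem into a question about three arcs covering a circle.

\subsection{Some consequences and perspectives}

Theorem~\ref{three} gives a finite test for the absolute stability of three neurons. The test covers matrices that are not additively diagonally stable; Section~\ref{examples} contains an example. Theorem~\ref{four} shows that the conjecture cannot be repaired by fixing the activation, by making the decay rates equal, or by passing to the interior of $\Io$. The condition does not even bound the number of attractors of four neurons.

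We do not characterize the absolutely stable matrices of order $n\ge4$. Lemma~\ref{pair} is valid in every dimension, and it would be interesting to know how much of that class it detects.

\subsection{Structure of the paper}

Section~\ref{main} states five lemmas and deduces the theorems from them. Lemmas~\ref{pair}, \ref{shift} and \ref{gram} are used for three neurons. Lemmas~\ref{interior} and \ref{cycles} give the spectral and dynamical properties of the counterexample. The lemmas are proved in Section~\ref{proofs}, and Section~\ref{examples} illustrates both results.

\section{Proof of Main Results}\label{main}

The first lemma is a dissipation inequality in the sense of Willems \cite{Willems}, averaged over an invariant measure.

\begin{lemma}\label{pair}
Let $\m$ be a compactly supported invariant probability measure of a $C^1$ vector field on $\R^n$. Let $\varphi_1,\varphi_2,\psi_1,\psi_2$ be continuous, strictly increasing functions on $\R$ that vanish at $0$. Suppose that on the support of $\m$
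\[
\dot u_i=Y_i(u)-\psi_i(u_i),\qquad i=1,2,
\]
and write $\varphi_i$ for $\varphi_i(u_i)$. Then, in $L^2(\m)$,
\begin{equation}\label{IQ}
4s_1s_2\langle Y_1,Y_2\rangle+\|s_1Y_1+t_1\varphi_1-s_2Y_2-t_2\varphi_2\|^2\ge0
\end{equation}
for all real numbers $s_i,t_i$ with $s_1t_1>0$ and $s_2t_2>0$.
\end{lemma}

The next two lemmas are algebraic.

\begin{lemma}\label{shift}
Let $B$ satisfy \eqref{C}, with the indices ordered so that $\omega_1\ge\omega_2$ and $\omega_1\ge\omega_3$. Let $Z=\operatorname{diag}(Z_1,Z_2,Z_3)$ with all $\Re Z_i>0$. If $\det(B+Z)=0$, then $\Im Z_1\,\Im Z_j<0$ for $j=2,3$.
\end{lemma}

\begin{lemma}\label{gram}
Let $B$ satisfy \eqref{C} and have positive principal minors. Suppose that either $B$ is reducible or $B^{-1}$ has no zero entry. Let $\varphi_1,\varphi_2,\varphi_3$ be vectors in a real inner product space, and put $Y_i=-\sum_jb_{ij}\varphi_j$. Assume that
\begin{itemize}
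\item[(i)] $\langle\varphi_i,Y_i\rangle>0$ whenever $\varphi_i\ne0$;
\item[(ii)] the inequalities \eqref{IQ} hold for every pair of distinct indices.
\end{itemize}
Then $\varphi_1=\varphi_2=\varphi_3=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{three}]
Put $B=-T$.

\smallskip
{\bf Step 1: (a) implies (b).} Suppose that $(T-D_1)D_2$ has an eigenvalue with nonnegative real part. Take $v=0$, $g_i(s)=(D_2)_{ii}\tanh s$, and $D=D_1D_2-\eta\,\Id$ with $\eta>0$ small. The origin is an equilibrium with Jacobian $(T-D_1)D_2+\eta\,\Id$, so it is unstable.

\smallskip
{\bf Step 2: (b) and (c) are equivalent.} Assume (b). Then $\det(B+D_1)>0$ for every positive diagonal $D_1$. Letting some entries of $D_1$ tend to $0$ and the others to $\infty$, we see that the principal minors of $B$ are nonnegative. The Routh--Hurwitz inequality for $(T-D_1)\operatorname{diag}(r_i)$ gives, as $D_1\to0$,
\[
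\Big(\sum_i b_{ii}r_i\Big)\Big(\sum_i M_i/r_i\Big)\ge\det B\qquad\text{for all }r_i>0 .
\]
Take $r_i^2=(M_i+\eta)/(b_{ii}+\eta)$ and let $\eta\to0$. This gives \eqref{C}.

Conversely, suppose that $(B+D_1)D_2$ has an eigenvalue $\lambda$ with $\Re\lambda\le0$. Then $B+Z$ is singular for $Z=D_1-\lambda D_2^{-1}$. The entries of $Z$ have positive real parts, and no two of their imaginary parts have opposite signs. By Lemma~\ref{shift}, $B$ does not satisfy \eqref{C}.

\smallskip
{\bf Step 3: (b) implies (a).} Fix $D=\operatorname{diag}(d_i)$, $\mathbf g$ and $v$. Since $\mathbf g$ is bounded, every forward orbit is bounded. By Brouwer's theorem, the bounded map $x\mapsto D^{-1}(T\mathbf g(x)+v)$ has a fixed point $x^*$. This is an equilibrium, and it is locally asymptotically stable by (b). With $u=x-x^*$ and $\varphi_i(s)=g_i(x_i^*+s)-g_i(x_i^*)$, the system becomes
\[
\dot u=-Du-B\varphi(u).
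\]
Let $\Omega$ be the $\omega$-limit set of an orbit. It suffices to prove that $0\in\Omega$. By the Krylov--Bogolyubov theorem, $\Omega$ carries an invariant probability measure $\m$.

Choose $R$ with $\Omega\subset[-R,R]^3$. For small $\eta>0$, the functions $\psi_i(s)=d_is-\eta\varphi_i(s)$ are strictly increasing on $[-R,R]$. Extend them from this interval to continuous, strictly increasing functions on $\R$. On $\Omega$ we have
\[
\dot u_i=Y_i-\psi_i(u_i),\qquad Y=-B_\eta\varphi(u),\qquad B_\eta=B+\eta\,\Id .
\]
The matrix $B_\eta$ has positive principal minors. It satisfies \eqref{C} by Step~2, since $-B_\eta\in\Io$. For distinct $i,j,k$, the $(i,j)$ entry of its adjugate is $b_{ik}b_{kj}-b_{ij}(b_{kk}+\eta)$. If $B$ is irreducible, this vanishes for at most one value of $\eta$. In that case we choose $\eta$ so that $B_\eta^{-1}$ has no zero entry.

The derivative along the flow of $\int_0^{u_i}\varphi_i$ has zero mean with respect to $\m$. Hence, in $L^2(\m)$,
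\[
\langle\varphi_i,Y_i\rangle=\int\varphi_i(u_i)\psi_i(u_i)\,d\m ,
\]
which is positive unless $u_i=0$ almost everywhere. This is hypothesis (i) of Lemma~\ref{gram} for $B_\eta$, and Lemma~\ref{pair} gives hypothesis (ii). Therefore $u=0$ almost everywhere, and $0\in\Omega$.
\end{proof}

\begin{remark}
Adding uncoupled neurons shows that Theorem~\ref{three} contains the cases $n\le2$ of the conjecture. Also, Step~3 does not use the linearity of the decay. It remains valid when each $d_ix_i$ is replaced by an increasing $C^1$ diffeomorphism of $\R$ evaluated at $x_i$.
\end{remark}

We turn to four neurons. For positive parameters $\delta,\zeta,\nu,\mu,a$, let
\begin{equation}\label{B4}
B=\begin{pmatrix}
\mu\delta&1&0&0\\
-1&\mu\delta&\mu/a&0\\
0&0&\zeta&\nu\\
\nu a&0&-\nu&\zeta
\end{pmatrix}.
\end{equation}

\begin{lemma}\label{interior}
Let $B$ be given by \eqref{B4}, with $\mu<1$, and let $n\ge4$. Then $-(B\oplus\Id_{n-4})$ is an interior point of $\Io$.
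\end{lemma}

\begin{lemma}\label{cycles}
Let $\varphi$ be a sigmoid with $\varphi(0)=0$ and range $(-\ell_-,\ell_+)$. Suppose that
\[
p:=\frac{\ell_-}{\ell_-+\ell_+}<\frac1{4N}.
\]
There are $\delta,\zeta,\nu>0$ such that, for all small $\mu>0$, the system
\begin{equation}\label{limit}
\begin{aligned}
\dot u_1&=-\varphi(u_2)-\mu\delta\varphi(u_1),&\qquad \dot z_1&=-\zeta z_1-\nu z_2,\\
\dot u_2&=\varphi(u_1)-\mu\delta\varphi(u_2)-\mu z_1,& \dot z_2&=\nu z_1-\zeta z_2-\nu\varphi(u_1)
\end{aligned}
\end{equation}
has at least $N$ attracting and $N$ saddle hyperbolic periodic orbits.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{four}]
For $\theta\in\R$ put $\varphi(s)=(g(\theta+s)-g(\theta))/g'(\theta)$, so that $\varphi(0)=0$ and $\varphi'(0)=1$. For this function
\[
p=\frac{g(\theta)-\inf g}{\sup g-\inf g}.
\]
Fix $\theta$ so negative that $p<1/(4N)$. Fix $\delta,\zeta,\nu$ and $\mu<1$ as in Lemma~\ref{cycles}.

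Consider the system $\dot u=-\varepsilon u-B\varphi(u)$ in $\R^4$, with $B$ as in \eqref{B4}, and substitute $u_3=az_1$, $u_4=az_2$. As $a\to0$, the function $\varphi(az)/a$ tends to $z$ in the $C^1$ topology on compact sets. So the system tends to \eqref{limit} in that topology as $(a,\varepsilon)\to(0,0)$. Hyperbolic periodic orbits persist with their stability type. We can therefore fix $a,\varepsilon>0$ for which the $2N$ orbits are present.

Put $A=B\oplus\Id_{n-4}$. The system $\dot u=-\varepsilon u-A\varphi(u)$ has the same periodic orbits, and the additional directions are contracting. Let $\mathbf 1=(1,\dots,1)$. The substitution $x=u+\theta\mathbf 1$, with $\varepsilon t$ as the new time, turns this system into the network of the theorem, with
\[
T=-\frac{A}{\varepsilon g'(\theta)},\qquad v=\theta\mathbf 1-g(\theta)T\mathbf 1 .
\]
The class $\Io$ is invariant under multiplication by positive numbers, so $T$ is an interior point of $\Io$ by Lemma~\ref{interior}. All pairs close to $(T,v)$ thus have their matrix in $\Io$, and they retain the $2N$ hyperbolic orbits.

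For each such pair an equilibrium exists by Brouwer's theorem, and it is locally asymptotically stable because the field is Hurwitz. If $x$ and $x'$ are equilibria, the mean value theorem gives $(TG-\Id)(x-x')=0$ for some positive diagonal $G$. The matrix $TG-\Id=(T-G^{-1})G$ is invertible, so $x=x'$.
\end{proof}

\section{Proofs of Lemmas}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{pair}]
Use $s_iu_i$ as a new coordinate, and replace $Y_i,\psi_i,\varphi_i$ by $s_iY_i,s_i\psi_i,t_i\varphi_i$. Since $s_it_i>0$, the last two are increasing functions of the new coordinate. So we may assume $s_i=t_i=1$.

For each $\sigma\in\R$, monotonicity gives a unique pair $(w_1,w_2)$ with
\[
w_1+w_2=\sigma,\qquad (\varphi_1+\psi_1)(w_1)=(\varphi_2+\psi_2)(w_2).
\]
Both $w_i$ lie between $0$ and $\sigma$, and they depend continuously on $\sigma$. Put
\[
m_0(\sigma)=\varphi_1(w_1)-\psi_2(w_2)=\varphi_2(w_2)-\psi_1(w_1).
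\]
Define $m=\max(m_0,0)$ for $\sigma\ge0$ and $m=\min(m_0,0)$ for $\sigma\le0$. The function $m$ is continuous, because $m_0(0)=0$.

Given $(u_1,u_2)$, let $\sigma=u_1+u_2$ and $q_i=\varphi_i(u_i)-m(\sigma)$, and write $\psi_i$ for $\psi_i(u_i)$. We claim that
\begin{equation}\label{leak}
\Delta:=q_1\psi_1+q_2\psi_2-q_1q_2\ge0 .
\end{equation}
The construction is symmetric in the two indices. It is also symmetric under replacing $u$ by $-u$ and each function $f(s)$ by $-f(-s)$. Hence we may assume $\sigma\ge0$, $u_1\ge w_1\ge0$ and $u_2\le w_2$. Then $0\le m\le\varphi_1(w_1)$ and $m\ge m_0$, so
\[
q_1\ge0,\qquad q_2\le\varphi_2(w_2)-m_0=\psi_1(w_1)\le\psi_1 .
\]
We use the two expressions
\[
\Delta=q_1(\psi_1-q_2)+q_2\psi_2=\psi_1\psi_2+(q_1-\psi_2)(\psi_1-q_2).
\]
If $u_2\le0$ or $m=0$, then $q_2\psi_2\ge0$, and the first expression is nonnegative. Otherwise $u_2>0$ and $m=m_0$. Then $\psi_1\psi_2\ge0$ and $q_1-\psi_2\ge\varphi_1(w_1)-m_0-\psi_2(w_2)=0$, so the second expression is nonnegative. This proves \eqref{leak}.

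Now consider the $C^1$ function
\[
S(u)=\int_0^{u_1}\varphi_1+\int_0^{u_2}\varphi_2-\int_0^{u_1+u_2}m .
\]
On the support of $\m$, by \eqref{leak} and the inequality $-xy\le(x-y)^2/4$,
\begin{align*}
\dot S&=q_1(Y_1-\psi_1)+q_2(Y_2-\psi_2)\le q_1Y_1+q_2Y_2-q_1q_2\\
&=Y_1Y_2-(q_1-Y_2)(q_2-Y_1)\le Y_1Y_2+\tfrac14(Y_1+\varphi_1-Y_2-\varphi_2)^2 .
\end{align*}
Since $\m$ is invariant, $\int\dot S\,d\m=0$, and \eqref{IQ} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{shift}]
By symmetry it is enough to treat $j=2$. Put $y_i=\Im Z_i$, and suppose that $\tau:=y_1y_2\ge0$. We have $\det(B+Z)=P+Z_3Q$, where
\[
P=\det B+M_1Z_1+M_2Z_2+b_{33}Z_1Z_2,\qquad Q=M_3+b_{22}Z_1+b_{11}Z_2+Z_1Z_2 .
\]
The number $\Im Q=(b_{22}+\Re Z_2)y_1+(b_{11}+\Re Z_1)y_2$ vanishes only if $y_1=y_2=0$, and then $Q>0$. So $Q\neq0$.

All coefficients of $P$ and $Q$ are nonnegative. Expand $P\overline Q$ and discard the nonnegative multiples of $\Re Z_1$ and $\Re Z_2$ in its real part. Using $\Re(Z_1Z_2)\ge-\tau$, $\Re(Z_1\overline{Z_2})\ge\tau$ and $|Z_i|\ge|y_i|$, we obtain
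\begin{align*}
\Re(P\overline Q)&\ge M_3\det B+b_{33}\tau^2+b_{22}M_1y_1^2+b_{11}M_2y_2^2+\tau(\omega_1^2+\omega_2^2-\omega_0^2-\omega_3^2)\\
&\ge\tau\big((\omega_1+\omega_2)^2-(\omega_0-\omega_3)^2\big).
\end{align*}
The second line is the inequality of arithmetic and geometric means, applied twice. Condition \eqref{C} and $\omega_3\le\omega_1$ give $|\omega_0-\omega_3|\le\omega_1+\omega_2$. Hence $\Re Z_3=-\Re(P\overline Q)/|Q|^2\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gram}]
We use two classical facts on a matrix $B$ with positive principal minors \cite{FP}: its inverse has the same property, and for each real $w\ne0$ there is an index $i$ with $w_i(Bw)_i>0$. The use of Gram matrices goes back to the study of diagonal stability in \cite{BBP}, and Step~3 is the usual rank reduction of semidefinite programming \cite{Pataki}.

\smallskip
{\bf Step 1: Degenerate cases.} Every $2\times2$ principal submatrix has positive weights for which the form $\sum r_iw_i(Bw)_i$ is positive definite. For the indices $1,2$, take $(r_1,r_2)=(|b_{21}|,|b_{12}|)$ if $b_{12}b_{21}\ne0$, and take $r_1/r_2$ very large or very small otherwise.

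Let $\mathcal S$ be a nonempty proper set of indices such that $b_{ij}\varphi_j=0$ for $i\in\mathcal S$ and $j\notin\mathcal S$. Then $\sum_{i\in\mathcal S}r_i\langle\varphi_i,Y_i\rangle<0$ unless $\varphi_i=0$ for all $i\in\mathcal S$. By (i), these $\varphi_i$ vanish. It follows that if one $\varphi_i$ vanishes then all do, and that all vanish when $B$ is reducible.

We may thus assume that every $\varphi_i$ is nonzero and that $C=B^{-1}=(c_{ij})$ has no zero entry. We order the indices as in Lemma~\ref{shift} and look for a contradiction.

\smallskip
{\bf Step 2: One inequality for each of the pairs $(1,2)$ and $(1,3)$.} Conjugating $B$ by an invertible diagonal matrix multiplies each pair $(\varphi_i,Y_i)$ by a nonzero real constant and preserves the hypotheses. To treat the pair $(1,2)$, we normalize in this way so that $c_{13}=c_{23}=1$. The first two rows of $\varphi=-CY$ then give
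\begin{equation}\label{rel}
\varphi_1+\kappa_1Y_1=\varphi_2+\kappa_2Y_2,\qquad \kappa_1=c_{11}-c_{21},\quad\kappa_2=c_{22}-c_{12}.
\end{equation}
Since $\kappa_1c_{22}+\kappa_2c_{11}-\kappa_1\kappa_2=c_{11}c_{22}-c_{12}c_{21}>0$, at least one $\kappa_i$ is positive. We distinguish three cases and define
\[
J_2=\begin{cases}
\langle Y_1,Y_2\rangle&\text{if }\kappa_1,\kappa_2\ge0\quad\text{(Case A)},\\
\langle\varphi_2-\varphi_1,Y_2\rangle&\text{if }\kappa_2<0<\kappa_1\quad\text{(Case B)},\\
\langle Y_1,\varphi_1-\varphi_2\rangle&\text{if }\kappa_1<0<\kappa_2\quad\text{(Case C)}.
\end{cases}
\]
By \eqref{rel}, the inequality \eqref{IQ} with $t_1=t_2=1$ reads
\[
4s_1s_2\langle Y_1,Y_2\rangle+\|(s_1-\kappa_1)Y_1-(s_2-\kappa_2)Y_2\|^2\ge0\qquad(s_1,s_2>0).
\]
If $\kappa_1\kappa_2\neq0$, take $s_i=|\kappa_i|$. The left side becomes $4\kappa_1\kappa_2J_2$, $4|\kappa_2|J_2$ or $4|\kappa_1|J_2$ in Cases A, B and C, respectively. If $\kappa_2=0$, take $s_1=\kappa_1$, divide by $s_2$ and let $s_2\to0$. The case $\kappa_1=0$ is symmetric. In all cases $J_2\ge0$.

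Exchanging the indices $2$ and $3$ in this construction gives a second quantity $J_3\ge0$.

\smallskip
{\bf Step 3: Reduction to the plane.} The five numbers
\[
\langle\varphi_1,Y_1\rangle,\quad\langle\varphi_2,Y_2\rangle,\quad\langle\varphi_3,Y_3\rangle,\quad J_2,\quad J_3
\]
are linear functions, determined by $B$, of the Gram matrix of $\varphi_1,\varphi_2,\varphi_3$. Symmetric $3\times3$ matrices form a space of dimension six, so these functions are constant on some line through the Gram matrix. The positive semidefinite cone contains no line. Hence this line contains a singular positive semidefinite matrix, which is the Gram matrix of three vectors in $\R^2=\C$.

Replace the $\varphi_i$ by these vectors, and again put $Y=-B\varphi$. We still have $J_2,J_3\ge0$ and $\langle\varphi_i,Y_i\rangle>0$. So the quotients $Z_i=Y_i/\varphi_i$ have positive real part, and $(B+Z)\varphi=0$. By Lemma~\ref{shift}, after a complex conjugation if necessary,
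\[
\Im Z_1<0,\qquad\Im Z_2>0,\qquad\Im Z_3>0 .
\]

\smallskip
{\bf Step 4: Three arcs.} Identify the lines through the origin of $\C$ with the circle $\R/\pi\mathbb Z$. Let $A_i$ be the set of lines that strictly separate $\varphi_i$ from $Y_i$. It is an open arc of length $|\arg Z_i|<\pi/2$.

Given a line $L$, let $f$ be a real linear form with kernel $L$, and put $w=(f(\varphi_i))_i$. Then $Bw=-(f(Y_i))_i$, so
\begin{equation}\label{sep}
L\in A_i\iff w_i(Bw)_i>0 .
\end{equation}
We have $w\neq0$, since $\varphi_1$ and $Y_1$ do not both lie on $L$. Therefore the three arcs cover the circle.

The line through $\varphi_1$ is not in $A_1$. Exchanging the indices $2$ and $3$ if necessary, we may assume that it is in $A_2$. We shall prove that $J_2<0$. Adopt the normalization \eqref{rel}, which does not change the arcs, and rotate the plane so that $\varphi_1>0$. For a suitable sign $e=\pm1$,
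\[
\arg Y_1=-\alpha,\qquad\arg(e\varphi_2)=-\beta,\qquad\arg(eY_2)=\gamma,
\]
where $\alpha,\beta,\gamma>0$, $\alpha<\pi/2$ and $\beta+\gamma<\pi/2$. Thus $A_1=(-\alpha,0)$ and $A_2=(-\beta,\gamma)$. The arc $A_3$ must contain $[\gamma,\pi-\max(\alpha,\beta)]$, and its length is less than $\pi/2$. Hence
\begin{equation}\label{angles}
\alpha>\beta,\qquad\alpha+\gamma>\pi/2 .
\end{equation}
We regard $A_3$ as a real interval containing $[\gamma,\pi-\alpha]$.

Next we check that $e=1$. By \eqref{rel}, the numbers $\varphi_1+\kappa_1Y_1$ and $e\varphi_2+\kappa_2eY_2$ differ by the factor $e$. In Case~A both have positive real part. In Case~B both have negative imaginary part. In Case~C their arguments lie in $(0,\pi-\alpha)$ and $(-\beta,\gamma)$, so they are not opposite, because $\alpha>\beta$. Thus $e=1$ in every case.

\smallskip
{\bf Step 5: The contradiction.} In Case~A, \eqref{angles} gives $J_2=|Y_1||Y_2|\cos(\alpha+\gamma)<0$.

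In Cases B and C, let $L$ be the line through $\varphi_1-\varphi_2$.

In Case~B, the number $\varphi_2-\varphi_1=\kappa_1Y_1+|\kappa_2|Y_2$ has negative imaginary part and argument in $(-\alpha,\gamma)$. So its argument is $-\chi$ with $0<\chi<\alpha$, and $L\in A_1$.

In Case~C, the number $\varphi_1-\varphi_2=|\kappa_1|Y_1+\kappa_2Y_2$ has positive imaginary part and argument in $(-\alpha,\gamma)$. So its argument is $\chi$ with $0<\chi<\gamma$, and $L\in A_2$.

We claim that $L\in A_3$ in both cases. The vector $w$ associated with $L$ satisfies $w_1=w_2$. Writing $\mathbf e_3=(0,0,1)$, so that $C\mathbf e_3=(1,1,c_{33})$, we have $w=\lambda\mathbf e_3+\lambda'C\mathbf e_3$ for some real $\lambda,\lambda'$. Hence
\[
w_1(Bw)_1=\lambda\lambda'b_{13},\quad w_2(Bw)_2=\lambda\lambda'b_{23},\quad w_3(Bw)_3=(\lambda+\lambda'c_{33})(\lambda b_{33}+\lambda').
\]
Cramer's rule for $B=C^{-1}$ gives $b_{13}=-\kappa_2\det B$ and $b_{23}=-\kappa_1\det B$. So $b_{13}>0$ in Case~B and $b_{23}>0$ in Case~C. In both cases \eqref{sep} yields $\lambda\lambda'>0$. Then $w_3(Bw)_3>0$, which proves the claim.

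Recall that the interval $A_3$ contains $[\gamma,\pi-\alpha]$ and is shorter than $\pi/2$. In Case~B, the only representative of $L$ that it can contain is $\pi-\chi$. Hence $\pi/2<\gamma+\chi<\pi$, and $J_2$ is a positive multiple of $\cos(\gamma+\chi)<0$. In Case~C, the only representative of $L$ that it can contain is $\chi$. Hence $\pi/2<\alpha+\chi<\pi$, and $J_2$ is a positive multiple of $\cos(\alpha+\chi)<0$.

In all three cases we have contradicted $J_2\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{interior}]
Let $A=B\oplus\Id_{n-4}$ and $\mathcal Q=\{z\in\C:\Re z\ge0,\ \Im z\ge0\}$. We first show that no principal minor of $A+Z$ vanishes when $Z$ is diagonal with entries in $\mathcal Q$.

The diagonal entries of $A+Z$ are nonzero and have arguments in $[0,\pi/2)$. Consequently
\[
F_1=1+(\mu\delta+Z_1)(\mu\delta+Z_2)\quad\text{and}\quad F_2=\nu^2+(\zeta+Z_3)(\zeta+Z_4)
\]
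are nonzero and have arguments in $[0,\pi)$. If $F_1F_2$ is a positive real number, both arguments are zero, and then $F_1>1$ and $F_2>\nu^2$. Therefore the leading $4\times4$ minor, which equals $F_1F_2-\mu\nu^2$, is nonzero. Every principal minor of $A+Z$ is a product of factors chosen among this minor, $F_1$, $F_2$ and the diagonal entries. This proves the assertion.

Consider the compact set of pairs of diagonal matrices $(S,W)$ with $S_{ii}\ge0$, $W_{ii}\in\mathcal Q$ and $S_{ii}+|W_{ii}|=1$. For each pair, $\det(SA+W)$ is a nonzero multiple of one of the minors just considered, namely the one on the indices with $S_{ii}>0$, with $Z_i=W_{ii}/S_{ii}$. So it does not vanish. By compactness the same holds for every real matrix $A'$ close to $A$. In particular, $\det(A'+Z)\ne0$ for all diagonal $Z$ with entries in $\mathcal Q$.

If $(A'+D_1)D_2$ had an eigenvalue $\lambda$ with $\Re\lambda\le0$, we could choose it with $\Im\lambda\le0$. Then $Z=D_1-\lambda D_2^{-1}$ would have entries in $\mathcal Q$, and $A'+Z$ would be singular. Hence $-A'\in\Io$.
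\end{proof}

\begin{proof}[Proof of Lemma~\ref{cycles}]
We study the rotation at $\mu=0$, derive the reduced equation by the Poincar\'e--Pontryagin method, and then locate its zeros.

\smallskip
{\bf Step 1: The rotation.} For $\mu=0$, the first two equations preserve
\[
H(u)=\Phi(u_1)+\Phi(u_2),\qquad\Phi(s)=\int_0^s\varphi .
\]
Each level $\{H=h\}$, $h>0$, is a periodic orbit. Let $\tau(h)$ be its period and $\omega=2\pi/\tau$. Start the orbit on the positive $u_1$-axis. Let $f_{1,k}$ and $f_{2,k}$ be the Fourier coefficients of $\varphi(u_1(t))$ and $\varphi(u_2(t))$, and put
\[
\Gamma_k(h)=f_{1,k}\overline{f_{2,k}} .
\]
Both functions are derivatives of periodic functions, so $\Gamma_0=0$. By Parseval's identity, $\sum_k|\Gamma_k|$ is bounded independently of $h$.

We determine the limit of $\Gamma_k$ as $h\to\infty$. Fix $K>0$. For large $h$, whenever $|u_2|\le K$ the number $|u_1|$ is large, so $|\dot u_2|\ge\frac12\min(\ell_-,\ell_+)$. Hence the orbit spends a time $O(K)$ per period in $\{|u_2|\le K\}$, and likewise in $\{|u_1|\le K\}$. At all other times, $\varphi(u_1)$ and $\varphi(u_2)$ are close to $\ell_+$ or $-\ell_-$, with an error that tends to $0$ as $K\to\infty$. The orbit meets each axis at the coordinates $\pm h/\ell_\pm+o(h)$. So the times spent in the four quadrants, in counterclockwise order, are
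\[
\frac h{\ell_+^2},\qquad\frac h{\ell_+\ell_-},\qquad\frac h{\ell_-^2},\qquad\frac h{\ell_+\ell_-},
\]
up to $o(h)$. In particular $\tau(h)\to\infty$, and the corresponding fractions of the period tend to $p^2$, $p(1-p)$, $(1-p)^2$ and $p(1-p)$.

It follows that $\varphi(u_2)$, as a function of $t/\tau\in\R/\mathbb Z$, converges in $L^1$ to the function equal to $\ell_+$ on $[0,p]$ and to $-\ell_-$ elsewhere. The limit of $\varphi(u_1)$ is the same pulse, advanced by $p(1-p)$. Therefore, for $k\geq1$,
\begin{equation}\label{phase}
\lim_{h\to\infty}\Gamma_k(h)=(\ell_-+\ell_+)^2\,\frac{\sin^2(\pi kp)}{\pi^2k^2}\;e^{2\pi ikp(1-p)} .
\end{equation}
Since $p<1/(4N)$, there is $h_0>0$ such that
\begin{equation}\label{pos}
\Re\Gamma_k(h)>0\qquad\text{for }h\ge h_0,\quad 1\le k\le N .
\end{equation}

\smallskip
{\bf Step 2: The reduced equation.} Along \eqref{limit},
\[
\dot H=-\mu\big(\delta\varphi(u_1)^2+\delta\varphi(u_2)^2+\varphi(u_2)z_1\big).
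\]
Use $(h,z)$ as coordinates on the section $\{u_2=0,\ u_1>0\}$. On a compact part of the section and for small $\mu$, the return map has the form
\[
\Pi(h,z)=\big(h+\mu X(h,z,\mu),\ Y(h,z,\mu)\big).
\]
Here $X$ is the integral of $-\delta\varphi(u_1)^2-\delta\varphi(u_2)^2-\varphi(u_2)z_1$ up to the return time, and $X,Y$ are of class $C^1$.

For $\mu=0$, the map $z\mapsto Y(h,z,0)$ is affine. Its linear part $\Lambda(h)$ is a rotation multiplied by $e^{-\zeta\tau(h)}$. So it has a unique fixed point $z(h)$, which is $C^1$ in $h$. In the corresponding periodic solution, $z_1$ has the Fourier coefficients $G_\zeta(ik\omega)f_{1,k}$, where
\[
G_\zeta(s)=\frac{\nu^2}{(s+\zeta)^2+\nu^2}.
\]
Let $E(h)>0$ be the mean of $\varphi(u_1)^2+\varphi(u_2)^2$ over the orbit $\{H=h\}$. By Parseval's identity,
\begin{gather*}
X(h,z(h),0)=\tau(h)E(h)\big(R_\zeta(h)-\delta\big),\\
R_\zeta(h):=-\frac2{E(h)}\sum_{k\ge1}\Re\big(G_\zeta(ik\omega)\Gamma_k(h)\big).
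\end{gather*}
The first formula shows that $R_\zeta$ is of class $C^1$ for $\zeta>0$.

Suppose that $R_\zeta(h_*)=\delta$ and $\rho:=\tau(h_*)E(h_*)R_\zeta'(h_*)\ne0$. At $(h_*,z(h_*),0)$, the Jacobian of $(X,Y-z)$ with respect to $(h,z)$ has determinant $\rho\det(\Lambda-\Id)\neq0$. By the implicit function theorem, $\Pi$ has a fixed point near $(h_*,z(h_*))$ for all small $\mu>0$. Two of its multipliers are close to the eigenvalues of $\Lambda$, so they lie inside the unit circle. Since
\[
\det(D\Pi-\Id)=\mu\big(\rho\det(\Lambda-\Id)+o(1)\big),
\]
the third multiplier is $1+\mu\rho+o(\mu)$. We obtain a hyperbolic periodic orbit, which is attracting if $R_\zeta'(h_*)<0$ and of saddle type if $R_\zeta'(h_*)>0$. Different values of $h_*$ give different orbits.

\smallskip
{\bf Step 3: Zeros of the reduced equation.} Fix $\nu>0$ with $\tau(h_0)<\pi/\nu$. For $s\ge1/2$, let $h(s)$ be the least $h\ge h_0$ with $\tau(h)=2\pi s/\nu$. Then $h(s)$ is strictly increasing in $s$, and $\tau(h)<2\pi s/\nu$ for $h_0\le h<h(s)$.

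Call $h$ nonresonant if $\nu/\omega(h)$ is not an integer. At such a point, $|G_\zeta(ik\omega)|\le|G_0(ik\omega)|$, and the right side is bounded in $k$. By dominated convergence,
\[
\lim_{\zeta\to0}R_\zeta(h)=R_0(h)=\frac2{E(h)}\sum_{k\ge1}\frac{\nu^2\,\Re\Gamma_k(h)}{k^2\omega^2-\nu^2}.
\]
The points $h(\frac12),h(\frac32),\dots,h(N+\frac12)$ are nonresonant. Choose $\delta_0>0$ larger than the values of $R_0$ at these points.

Let $1\le k\le N$, and let $h$ tend to $h(k)$ from below. Then $k\omega$ tends to $\nu$ from above. By \eqref{pos}, the $k$-th term of the series tends to $+\infty$, while the sum of the others stays bounded. Hence there is a nonresonant point $h_k\in(h(k-\frac12),h(k))$ with $R_0(h_k)>\delta_0+1$.

Fix $\zeta>0$ so small that $R_\zeta$ satisfies the same $2N+1$ strict inequalities as $R_0$. By Sard's theorem, $R_\zeta$ has a regular value $\delta\in(\delta_0,\delta_0+1)$. The function $R_\zeta-\delta$ is negative at $h(k\pm\frac12)$ and positive at $h_k$. So it has a zero with positive derivative in $(h(k-\frac12),h_k)$ and a zero with negative derivative in $(h_k,h(k+\frac12))$, for each $k=1,\dots,N$. Step~2 now gives the $2N$ orbits.
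\end{proof}

\section{Illustration}\label{examples}

We first show that Theorem~\ref{three} goes beyond the diagonal criteria. Let $T=-B$, where
\[
B=\begin{pmatrix}0&1&0\\-1&0&k\\-1&0&1\end{pmatrix}.
\]
Here $M_1=M_2=0$, $M_3=1$ and $\det B=1-k$. By Theorem~\ref{three}, $T$ is absolutely stable exactly when $0\le k\le1$.

For $k>0$, however, $T$ is not additively diagonally stable. If it were, letting $D_1\to0$ would give a matrix $P=\operatorname{diag}(p_i)\ge0$ of trace $1$ with $PB+B^{\mathsf T}P$ positive semidefinite. The first two diagonal entries of that matrix vanish. So its off-diagonal entries $p_1-p_2$, $-p_3$ and $kp_2$ vanish too, which forces $P=0$.

For Theorem~\ref{four}, take $g=\tanh$, so that $p=(1+\tanh\theta)/2$. Without bias, $p=1/2$ and every limit in \eqref{phase} has zero real part: the two outputs are in quadrature, as in the linear system. When $\tanh\theta<-1/2$, the first harmonics of a large oscillation differ in phase by an acute angle, and the construction produces an attracting limit cycle. Each further harmonic whose phase difference is acute adds one more. The remaining parameters are chosen in the order $\nu,\zeta,\delta,\mu,(a,\varepsilon)$; we have not computed numerical values for them.

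\section*{Statement on the use of generative artificial intelligence}

This paper was written by an AI system. The proofs use no numerical or computer-algebra calculations.

\end{document}
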